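\documentclass[12pt]{amsart}
\usepackage{amssymb,times}

\newtheorem{Thm}{Theorem}
\newtheorem{Lemma}[Thm]{Lemma}
\newtheorem{Prop}[Thm]{Proposition}
\theoremstyle{definition}
\newtheorem{Defn}[Thm]{Definition}
\newtheorem{Remark}[Thm]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\mc}[1]{\mathcal{#1}}
\newcommand{\Res}{\mathcal{R}}
\newcommand{\ip}[2]{\left\langle #1, #2 \right\rangle}
\newcommand{\eps}{\varepsilon}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\supp}{supp}
\allowdisplaybreaks[1]

\title{Orthogonal bases of free martingales}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We find all free L\'evy processes and free random walks that have an orthogonal basis of martingale functions. The functions are arbitrary, no moments are assumed, and orthogonality is required at only three times. Every such basis is a system of free Meixner polynomials, and two times do not suffice for this. If continuous spectrum is allowed in place of a basis, exactly two more families appear: the Cauchy distributions, and a family containing the free $1/2$-stable distribution.
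\end{abstract}

\maketitle

\section{Introduction}

The Chebyshev polynomials of the second kind, suitably scaled in time, are martingales for the free Brownian motion. At each fixed time they also form an orthogonal basis, so they give singular value decompositions of all the transition operators at once. The Hermite polynomials do the same for the usual Brownian motion, and the other Meixner polynomials \cite{Mei} for their L\'evy processes; see \cite{Eag,Sch}.

The main theorem of Anshelevich's paper \cite[Section 3]{Ans} lists the free L\'evy processes whose orthogonal polynomials are martingales. It assumes that all moments are finite and that the polynomials have a generating function of resolvent type, and it leaves open what happens without the second assumption. The resulting \emph{free Meixner} distributions, found also in \cite{SY}, have since been characterized in other ways. Bo\.zejko and Bryc \cite{BoBr} used quadratic regression, and Bo\.zejko and Lytvynov \cite{BL} used the Jacobi field of the process. Closest to our question, Anshelevich and M{\l}otkowski \cite{AM} dispensed with the generating function by showing that the Jacobi parameters of $\mu^{\boxplus t}$ are polynomials in $t$ only for free Meixner $\mu$. Multivariate versions appear in \cite{AnsStates}. In each of these results, both moments and polynomials are part of the hypothesis.

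In this paper we assume neither. Theorem~\ref{Thm:Main} states that if \emph{any} orthogonal basis at one time remains orthogonal when conditioned to two earlier positive times, then the process is free Meixner and the basis consists of its orthogonal polynomials. The number of times cannot be reduced. The theorem also covers sums of free identically distributed variables, which add the free binomial distributions to the list. In fact we solve the more general problem in which the transition operators are only required to have a common spectral resolution. This has two further families of solutions, both with infinite variance and continuous spectrum.

Section~\ref{Sec:Prelim} translates the problem into one about a free heat flow $\rho_u$, started from a measure that may be infinite. Section~\ref{Sec:Main} states the theorem and reduces it to the assertion that the Hilbert transform $J_u$ of $\rho_u$ is affine on the support. For finite variance this follows from a convexity argument, given in Section~\ref{Sec:Finite}. For infinite variance, treated in Section~\ref{Sec:Infinite}, the functions $1$, $x$ and $J_u$ need not be square integrable. There we show that $J_u$ is a martingale up to constants, deduce that it is monotone, and finish by potential theory.

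Several ingredients come from elsewhere. We rely on Biane's description of the transition operators \cite{BiaProc}, and on the boundary behavior of subordination functions \cite{BiaSemi,BeBe,Hua}. The operators $\Pi_n$ below are a form of the Efron--Stein decomposition, used in free probability by Dadoun and Youssef \cite{DY}. The function $J_u$ is Voiculescu's conjugate variable, and for probability measures the two identities for $T^\ast$ in Lemma~\ref{Lem:Identities} go back to \cite{Voi}.

\section{Preliminaries}
\label{Sec:Prelim}

\subsection{Processes with free increments}

Let $\{X(t)\}$ be a family of self-adjoint operators affiliated with a tracial $W^\ast$-probability space, with $X(0)=0$ and with stationary, freely independent increments. The time set is either $[0,\infty)$, for a \emph{free L\'evy process}, or $\{0,1,2,\ldots\}$, for a \emph{free random walk}. Let $\mu_t$ be the distribution of $X(t)$. We always assume that $\mu=\mu_1$ is not a point mass. Write $\Res_z(x)=1/(z-x)$ and $G_\nu(z)=\int\Res_z\,d\nu$.

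By \cite[Theorem 3.1]{BiaProc}, for $s<t$ the conditional expectation of $f(X(t))$ onto the past up to time $s$ is $(\mc{K}_{s,t}f)(X(s))$. Here $\mc{K}_{s,t}:L^2(\mu_t)\to L^2(\mu_s)$ is a contraction with $\mc{K}_{s,t}\Res_z=\Res_{F_{s,t}(z)}$, and $F_{s,t}$ is the subordination function, $G_{\mu_t}=G_{\mu_s}\circ F_{s,t}$. For $t>0$ put
\[
\Phi_t(z)=\frac1t\Bigl(z-\frac1{G_{\mu_t}(z)}\Bigr).
\]
For large $z$ in a Stolz angle, $\Phi_t=R_\mu\circ G_{\mu_t}$, where $R_\mu$ is the $R$-transform \cite{BV}. So for such $z$,
\begin{equation}
\label{Flow}
G_{\mu_{t+u}}\bigl(z+u\Phi_t(z)\bigr)=G_{\mu_t}(z),\qquad \Phi_{t+u}\bigl(z+u\Phi_t(z)\bigr)=\Phi_t(z).
\end{equation}

\subsection{The free heat flow}
\label{Subsec:Flow}

Let $\mc{N}$ be the class of functions
\[
\phi(z)=\gamma+\int\Bigl(\frac1{z-x}+\frac{x}{1+x^2}\Bigr)\rho(dx),\qquad z\in\C\setminus\R,
\]
where $\gamma\in\R$ and $\rho\ne0$ is a positive measure with $\int(1+x^2)^{-1}d\rho<\infty$. These are exactly the functions $z-1/G_\nu(z)$ with $\nu$ a probability measure other than a point mass \cite{BV}, and $\rho$ is finite exactly when $\nu$ has finite variance \cite{Maa}. In particular $\Phi_t\in\mc{N}$. Given $\phi\in\mc{N}$ and $u\ge0$, define
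\begin{gather*}
k(z,w)=\int\frac{\rho(dx)}{(z-x)(w-x)}=\frac{\phi(w)-\phi(z)}{z-w},\\
H_u(z)=z+u\phi(z),\qquad\Omega_u=\{z\in\C\setminus\R: u\,k(z,\bar z)<1\}.
\end{gather*}
Note that $\Im H_u(z)=(1-u\,k(z,\bar z))\Im z$.

We use the following facts from \cite[Lemma 3.4, Corollary 3.7, Lemma 4.1]{Hua}; see also \cite{BiaSemi,BeBe}. For $u>0$, the set $\Omega_u\cap\C_+$ is the region above the graph of a continuous non-negative function. The map $H_u$ takes it conformally onto $\C_+$, and extends to a homeomorphism of the closures. If $Z_u$ denotes the inverse map, then $\Re Z_u$ is increasing on $\R$. All functions are extended to $\C_-$ by conjugation, and their values at real points are boundary values from above.

The function $\phi_u(\zeta)=\phi(Z_u(\zeta))=(\zeta-Z_u(\zeta))/u$ belongs to $\mc{N}$ and is continuous up to $\R$. Its measure $\rho_u$ therefore has the continuous density $\rho_u(x)=-\Im\phi_u(x)/\pi$. Put $\rho_0=\rho$, and for $u>0$ put
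\[
U_u=\{x\in\R:\rho_u(x)>0\},\qquad J_u(x)=2\Re\phi_u(x).
\]
By the Cauchy--Schwarz inequality, $|k(z,w)|^2\le k(w,\bar w)/u$ for $z\in\overline{\Omega_u}$. Since $k(w,\bar w)$ can be made arbitrarily small, it follows that
\begin{equation}
\label{Sublinear}
\phi_u(\zeta)=o(\zeta),\qquad Z_u(\zeta)\sim\zeta\qquad\text{as }\zeta\to\infty,\text{ uniformly up to }\R.
\end{equation}
For $z,w\in\Omega_u$ we have $\phi_u(H_u(z))=\phi(z)$, and so
\begin{equation}
\label{Kappa}
\kappa_u(z,w):=\frac{k(z,w)}{1-u\,k(z,w)}=\int\Res_{H_u(z)}\Res_{H_u(w)}\,d\rho_u .
\end{equation}
Taking $z=\bar w=iR$ with $R\to\infty$ shows that $\rho_u(\R)=\rho(\R)$. We write $\ip{f}{g}_u=\int fg\,d\rho_u$, without conjugation.

\subsection{The jump formula}

Suppose that $\Xi$ is meromorphic on $\C\setminus\R$ with finitely many poles, is continuous up to $\R$ from each side, and satisfies $\Xi(\zeta)=c/\zeta+o(1/\zeta)$ uniformly at infinity. Its \emph{jump} is $(\Xi(x-i0)-\Xi(x+i0))/(2\pi i)$. If the jump is integrable, then Cauchy's theorem in two half-discs gives
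\begin{equation}
\label{Jump}
\int_\R(\text{jump of }\Xi)\,dx=c-\sum\operatorname{res}\Xi.
\end{equation}
The jumps of $\phi_u$ and $\phi_u^2$ are $\rho_u$ and $J_u\rho_u$.

\subsection{Transition operators}

Fix times $0<t_0<t_1<t_2$ of the process. From now on
\[
\phi=\Phi_{t_0},\qquad s=t_1-t_0,\qquad t=t_2-t_0,\qquad\tau=t-s.
\]
By \eqref{Flow}, $\phi_s=\Phi_{t_1}$ and $\phi_t=\Phi_{t_2}$. By Stieltjes inversion, the resolvents $\Res_\omega$ span a dense subspace of $L^2(\rho_t)$. The kernels $t^nk(z,\bar w)^{n+1}$ are positive semi-definite on $\Omega_t$, with sum $\kappa_t(z,\bar w)$. Hence there are positive operators $\Pi_n$ on $L^2(\rho_t)$ such that
\[
\ip{\Pi_n\Res_{H_t(z)}}{\Res_{H_t(w)}}_t=t^nk(z,w)^{n+1},\qquad\sum_{n\ge0}\Pi_n=1 .
\]
For $0\le u<t$, the map $T_u\Res_{H_t(w)}=\Res_{H_u(w)}$ therefore extends to a contraction $L^2(\rho_t)\to L^2(\rho_u)$, and
\begin{equation}
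\label{Chaos}
B_u:=T_u^\ast T_u=\sum_{n\ge0}(u/t)^n\,\Pi_n
\end{equation}
has the kernel $\kappa_u$. We put $L_u=(1-B_u)/(t-u)$. All these operators commute with complex conjugation.

\begin{Lemma}
\label{Lem:Model}
There is a unitary $L^2(\mu_{t_2})\to\C\oplus L^2(\rho_t)$ which, for both $u=0$ and $u=s$, carries $\mc{K}_{t_0+u,t_2}^\ast\mc{K}_{t_0+u,t_2}$ to $1\oplus\frac{t_0+u}{t_2}B_u$.
\end{Lemma}

\begin{proof}
For $w\in\Omega_t$ and $u\in\{0,s,t\}$, let $h_w^u=(w-t_0\phi(w))\Res_{H_u(w)}$, regarded as an element of $L^2(\mu_{t_0+u})$. By \eqref{Flow} and analytic continuation, $h^u_w$ has mean $1$ and $\mc{K}_{t_0+u,t_2}h^t_w=h^u_w$. Partial fractions give
\[
\int h_z^uh_w^u\,d\mu_{t_0+u}=\frac{1+t_0k(z,w)}{1-u\,k(z,w)}=1+(t_0+u)\kappa_u(z,w).
\]
The required unitary fixes the constants and sends $h^t_w-1$ to $\sqrt{t_2}\,\Res_{H_t(w)}$.
\end{proof}

\begin{Lemma}
\label{Lem:Explicit}
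Let $0\le u<t$ and $\theta=t-u$. Put
\[
\Theta_u(d,\delta,\delta')=\frac1\theta\Bigl(\frac1d-\frac{d}{(d-\theta\delta)(d-\theta\delta')}\Bigr)
=-\frac{\delta+\delta'}{d^2}-\theta\,\frac{\delta^2+\delta\delta'+\delta'^2}{d^3}-\cdots .
\]
Then for $\omega\in\C\setminus\R$,
\[
(L_u\Res_\omega)(x)=\Theta_u\bigl(\omega-x,\ \phi_t(\omega)-\phi_t(x),\ \phi_t(\omega)-\overline{\phi_t(x)}\bigr).
\]
\end{Lemma}

\begin{proof}
Let $w=Z_t(\omega)$. The function
\[
\Xi(\zeta)=\kappa_u(w,Z_t(\zeta))=-\frac{\phi_t(\omega)-\phi_t(\zeta)}{\omega-\zeta-\theta(\phi_t(\omega)-\phi_t(\zeta))}
\]
is holomorphic off $\R$ and continuous up to $\R$, because $|k(w,\cdot)|$ is bounded on $\Omega_t$ by a constant less than $1/t$. It tends to $0$ at infinity by \eqref{Sublinear}. Let $d,\delta,\delta'$ be the three arguments in the statement. Since $\delta-\delta'=2\pi i\rho_t(x)$, the jump of $\Xi$ is $g\rho_t$, where $g=d/((d-\theta\delta)(d-\theta\delta'))$. The function $g$ is continuous and $O(1/|x|)$, so it lies in $L^2(\rho_t)$. Formula \eqref{Jump} for $\Xi(\zeta)/(\zeta-\omega')$ gives $\ip{g}{\Res_{\omega'}}_t=\kappa_u(w,Z_t(\omega'))$. Hence $g=B_u\Res_\omega$.
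\end{proof}

We abbreviate $T=T_s$ and $\xi=H_s\circ Z_t$, so that $T\Res_\zeta=\Res_{\xi(\zeta)}$. The function $\xi$ is the inverse of $z\mapsto z+\tau\phi_s(z)$, so Section~\ref{Subsec:Flow} applies to it with $\phi_s$ in place of $\phi$. In particular $\Re\xi$ is increasing on $\R$, and
\[
\xi(\zeta)=\zeta-\tau\phi_t(\zeta),\qquad\phi_s\circ\xi=\phi_t,\qquad\Im\xi(y)=\pi\tau\rho_t(y)\quad(y\in\R).
\]

\begin{Lemma}
\label{Lem:Kernel}
Let $p(x,y)=\tau/|\xi(y)-x|^2$. For $y\in U_t$ we have $\int p(x,y)\rho_s(dx)=1$. For $x\in\R$ we have $\int p(x,y)\rho_t(dy)\le1$, with equality if $x\in U_s$. Both $T$ and $T^\ast$ are integral operators with kernel $p$.
\end{Lemma}

\begin{proof}
The first claim is the identity $-\Im\phi_s(\xi(y))=\Im\xi(y)/\tau$. For real $x$, the function $\zeta\mapsto1/(\xi(\zeta)-x)$ is the Cauchy transform of a probability measure, whose absolutely continuous part is $p(x,y)\rho_t(dy)$. If $x\in U_s$, then $\Im(z+\tau\phi_s(z))<0$ for $z\in\C_+$ near $x$. So $x\notin\overline{\xi(\C_+)}$, and the measure has no singular part. Thus $p$ defines a contraction that agrees with $T$ on resolvents.
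\end{proof}

\section{Free Meixner bases}
\label{Sec:Main}

\begin{Defn}
An orthogonal basis $\{f_n\}$ of $L^2(\mu_{t_2})$ is a \emph{free Meixner basis} for the times $t_0<t_1<t_2$ if, for $i=0$ and $i=1$, the functions $\mc{K}_{t_i,t_2}f_n$ are pairwise orthogonal in $L^2(\mu_{t_i})$.
\end{Defn}

We single out three types of functions in $\mc{N}$. In all of them $\gamma,b\in\R$ and $\lambda>0$, and square roots are principal.
\begin{description}
\item[(M)] $\gamma+\lambda v(z)$, where $v$ is the Cauchy transform of the semicircular distribution with mean $b$ and variance $c\ge0$. Thus $z=b+1/v+cv$.
\item[(C)] $\gamma-i\lambda$ on $\C_+$.
\item[(P)] $\gamma+\lambda\sqrt{b-z}$, or its reflection $\gamma-\lambda\sqrt{z-b}$.
\end{description}

\begin{Lemma}
\label{Lem:Conic}
A function $\Phi\in\mc{N}$ is of one of these types if and only if
\begin{equation}
\label{Conic}
a\Phi^2-(\alpha+\beta z)\Phi+a_0+a_1z=0
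\end{equation}
for some real coefficients with $(a,\beta)\ne(0,0)$. If one of the functions $\Phi_r$, $r>0$, is of a given type, then so are all of them.
\end{Lemma}

\begin{proof}
Each type satisfies such an equation. Conversely, assume \eqref{Conic}. If $a=0$, then $\Phi$ is of type (M) with $c=0$. If $a\ne0$, the discriminant of \eqref{Conic} is the square of a function holomorphic on $\C_+$, so it has no simple non-real zeros. For $\beta\ne0$ it therefore equals $\beta^2((z-b)^2-4c)$ with $c\ge0$. The condition $\Phi(iy)=o(y)$ selects the branch of the square root, and we get type (M). For $\beta=0$ the discriminant has degree at most one, and we get (C) if $a_1=0$ and (P) if $a_1\neq0$.

By \eqref{Flow}, a change of time amounts to substituting $z\pm u\Phi$ for $z$. This preserves the form of \eqref{Conic} and the coefficients $\beta$ and $a_1$. When $\beta=0$ it also preserves $a$.
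\end{proof}

\begin{Thm}
\label{Thm:Main}
Let $\{X(t)\}$ be a free L\'evy process or a free random walk, with $\mu=\mu_1$ not a point mass, and let $0<t_0<t_1<t_2$ be any three times. The operators
\[
\mc{K}_{t_0,t_2}^\ast\mc{K}_{t_0,t_2}\qquad\text{and}\qquad\mc{K}_{t_1,t_2}^\ast\mc{K}_{t_1,t_2}
\]
commute if and only if $\mu$ belongs to one of the following families, where $\gamma,b\in\R$ and $\lambda>0$.
\begin{description}
\item[Free Meixner] $\mu$ has Jacobi parameters $\gamma,b,b,\ldots$ and $\lambda,c,c,\ldots$, with $c\ge0$.
\item[Cauchy] $\mu(dx)=\frac1\pi\frac{\lambda}{(x-\gamma)^2+\lambda^2}\,dx$.
\item[Parabolic] $G_\mu(z)=\bigl(z-\gamma-\lambda\sqrt{b-z}\bigr)^{-1}$, or $\mu$ is the reflection of such a measure.
\end{description}
A free Meixner basis for $t_0,t_1,t_2$ exists if and only if $\mu$ is in the first family. Up to order and scalar factors, it then consists of the orthogonal polynomials of $\mu_{t_2}$.
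\end{Thm}

The three families are those for which $\Phi_1$ has type (M), (C) and (P). The freely infinitely divisible members of the first family are the ones with $c\ge\lambda$ \cite{SY,AM}, and these give the five cases of \cite{Ans}. The others are the free binomial distributions, which occur only for random walks. In the parabolic case $R_\mu(1/z)=\gamma-\lambda^2/2+\lambda\sqrt{b-\gamma+\lambda^2/4-z}$. So these measures are freely infinitely divisible, and they include the one-sided free $1/2$-stable distribution.

\begin{proof}
By Lemma~\ref{Lem:Model}, the two operators commute if and only if $B_0$ and $B_s$ do.

Suppose that they commute. Propositions~\ref{Prop:Finite} and~\ref{Prop:Infinite} below show that $J_u(x)=\alpha+\beta x$ on $\supp\rho_u$, for $u=s$ or $u=t$. Then $\phi_u^2-(\alpha+\beta\zeta)\phi_u$ has no jump, so it is entire. It is real on $\R$ and is $o(\zeta^2)$ by \eqref{Sublinear}, so it is a real polynomial of degree at most one. By Lemma~\ref{Lem:Conic}, $\Phi_1$ is of type (M), (C) or (P).

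Conversely, suppose that $\Phi_1$, and hence $\phi$, is of one of these types. We now let $\gamma,\lambda,b,c$ denote the parameters of $\phi$. In case (M), $k(z,w)=\lambda v(z)v(w)/(1-cv(z)v(w))$, and so
\[
\kappa_u(z,w)=\lambda\sum_{n\ge0}(c+u\lambda)^n\,v(z)^{n+1}v(w)^{n+1}.
\]
In case (C), $\kappa_u(z,w)=0$ when $z$ and $w$ lie in the same half-plane, while for $z,w\in\Omega_t\cap\C_+$,
\[
\kappa_u(z,\bar w)=\frac{2i\lambda}{z-\bar w-2i\lambda u}=2\lambda\int_0^\infty e^{2\lambda u\sigma}\,e^{i\sigma(z-\bar w)}\,d\sigma .
\]
In case (P), reflecting if necessary and writing $v(z)=\sqrt{b-z}$,
\[
\kappa_u(z,w)=\frac{\lambda}{v(z)+v(w)-\lambda u}=\lambda\int_0^\infty e^{\lambda u\sigma}\,e^{-\sigma v(z)}e^{-\sigma v(w)}\,d\sigma .
\]
By uniqueness for power series and Laplace transforms, the formulas with $u=t$ identify $L^2(\rho_t)$ with a weighted $\ell^2$ space, two copies of a weighted $L^2(\R_+)$, and one such copy, respectively. In these models $B_u$ is multiplication by
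\[
\Bigl(\frac{c+u\lambda}{c+t\lambda}\Bigr)^n,\qquad e^{-2\lambda(t-u)\sigma},\qquad e^{-\lambda(t-u)\sigma}.
\]
So the operators $B_u$ commute.

A free Meixner basis is the same thing as an orthogonal basis of common eigenvectors of the two operators. Its existence thus forces commutation. It also excludes (C) and (P), where $B_s$ has no eigenvalues. In case (M), the eigenvalues of $\mc{K}_{t_1,t_2}^\ast\mc{K}_{t_1,t_2}$ are simple. The common eigenvectors are the coefficients of the powers of $v=v(w)$ in
\[
h_w^t(x)=\frac{1+(b-t_0\gamma)v+(c-t_0\lambda)v^2}{1+(b+t\gamma-x)v+(c+t\lambda)v^2}.
\]
The coefficient of $v^n$ is a monic polynomial of degree $n$, which completes the proof.
\end{proof}

\begin{Remark}[Two times are not enough]
Take the free L\'evy process with $R_\mu(1/z)=\frac1{z-1}+\frac1{z+1}$. This function satisfies no equation of the form \eqref{Conic}, so $\mu$ is in none of the three families. The constructions of Section~\ref{Sec:Prelim} apply with $t_0=0$ and $\phi(z)=R_\mu(1/z)$. For any $0<s<t$ they identify $\mc{K}_{s,t}^\ast\mc{K}_{s,t}$ with $1\oplus\frac stT^\ast T$. The set $\{z\in\C:k(z,\bar z)=1/t\}$ is compact and lies in the open set where $k(z,\bar z)<1/s$. So its image under $H_s$ misses $\supp\rho_s$. Hence the kernel $p$ is bounded and $\mc{K}_{s,t}$ is compact. The eigenvectors of $\mc{K}_{s,t}^\ast\mc{K}_{s,t}$ then form an orthogonal basis of $L^2(\mu_t)$ which remains orthogonal at time $s$.
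\end{Remark}

\begin{Remark}[Relation to complex analysis]
Bases for two times are close relatives of doubly orthogonal systems of analytic functions \cite{GPS}. In the three cases of the theorem, $\Omega_t$ is, apart from real points, the exterior of an ellipse, a pair of half-planes, and the exterior of a parabola. The same shapes occur in Sakai's classification of null quadrature domains \cite{Sak}. Our proof does not use his theorem.
\end{Remark}

\section{Finite variance}
\label{Sec:Finite}

\begin{Prop}
\label{Prop:Finite}
If $\rho$ is finite and $B_0$ commutes with $B_s$, then $J_t$ is affine on $\supp\rho_t$.
\end{Prop}

\begin{proof}
Adding a real constant to $\phi$ only translates the measures $\rho_u$, so we may assume that $\phi(z)=\int\Res_z\,d\rho$. Then $|\phi(z)|^2\le\rho(\R)k(z,\bar z)$. Hence $J_t$ is bounded, and $\phi_t(iR)\to0$ as $R\to\infty$.

Let $D=(L_s-L_0)/s$. By \eqref{Chaos}, $D=\sum d_n\Pi_n$, where $d_n$ is the second divided difference of $u\mapsto(u/t)^n$ at $0,s,t$. Thus $d_0=d_1=0$, and $d_n>0$ for $n\ge2$. The positive operators $L_0$ and $D$ have the kernels $\kappa_0\kappa_t$ and $\kappa_0\kappa_s\kappa_t$.

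Let $f_R=\omega^2\Res_\omega$ with $\omega=iR$. For $w=Z_t(\omega)$ we have $k(w,\bar w)=O(R^{-2})$. Therefore
\[
\|L_0f_R\|^2\le\|L_0\|\ip{L_0f_R}{\bar f_R}_t=O(1),\qquad\|Df_R\|^2\le\|D\|\ip{Df_R}{\bar f_R}_t=O(R^{-2}).
\]
By Lemma~\ref{Lem:Explicit}, $L_0f_R\to J_t$ pointwise, and hence weakly. Since $DL_0f_R=L_0Df_R\to0$, we obtain $DJ_t=0$. It follows that $\Pi_nJ_t=0$ for all $n\ge2$.

So $J_t$ is also annihilated by the bounded operator $D'=\sum_{n\ge2}\binom n2s^{n-2}t^{-n}\Pi_n$, whose kernel is $\kappa_s^3$. The second divided difference of $\Res_a$ at $x_1,x_2,x_3$ is $\prod_j\Res_a(x_j)$. Thus, for $f$ in the span of the resolvents,
\[
\ip{D'f}{\bar f}_t=\int\bigl|(Tf)[x_1,x_2,x_3]\bigr|^2\,d\rho_s^{\otimes3}.
\]
Choose such $f_n\to J_t$ in $L^2(\rho_t)$, with $Tf_n\to TJ_t$ almost everywhere. By Fatou's lemma, the second divided differences of $TJ_t$ vanish almost everywhere. Since $\rho_s$ has no atoms, $TJ_t=\alpha+\beta x$ in $L^2(\rho_s)$.

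Now $T$ is injective by \eqref{Chaos}, and $T1=1$. If $\beta=0$, we are done. If $\beta\ne0$, then $\supp\rho_s$ is compact, because $TJ_t$ is bounded. In that case $\xi(\zeta)=\zeta+O(1/\zeta)$ is holomorphic near infinity, and $\supp\rho_t$ is compact. The coefficient of $\zeta^{-2}$ in $T\Res_\zeta=\Res_{\xi(\zeta)}$ gives $Tx=x$. So again $J_t=\alpha+\beta x$ on $\supp\rho_t$.
\end{proof}

\section{Infinite variance}
\label{Sec:Infinite}

\begin{Prop}
\label{Prop:Infinite}
If $\rho$ is infinite and $B_0$ commutes with $B_s$, then $J_s$ is constant on $\supp\rho_s$.
\end{Prop}

These hypotheses are in force throughout the section. We write $[x]=1+|x|$. Recall that $\int[x]^{-2}d\rho_u<\infty$, and that $J_u(x)=o(|x|)$ for $u>0$.

\subsection{The conjugate variable is a martingale}

\begin{Lemma}
\label{Lem:Expansion}
Let $h$ be a real function with $|h(x)|\le C[x]^{-3}$ and $\int h\,d\rho_t=0$. Put $\omega=iR$ and $\eps_R=\int(R^2+x^2)^{-1}d\rho_t$. Then, as $R\to\infty$,
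\[
\Re\ip{\omega^2L_u\Res_\omega}{h}_t=\ip{J_t}{h}_t-\eps_R\ip{3(t-u)J_t-4x}{h}_t+o(\eps_R).
\]
Moreover, $\omega L_u\Res_\omega\to0$ uniformly on $\R$.
\end{Lemma}

\begin{proof}
Write $g=\phi_t(\omega)$, $q=\phi_t(x)$ and $\theta=t-u$. By \eqref{Sublinear}, $(|g|+|q|)/|\omega-x|\to0$ uniformly in $x$. The last assertion therefore follows from Lemma~\ref{Lem:Explicit}.

We have $\eps_R\to0$, while $M=R^2\eps_R\to\infty$ because $\rho_t$ is infinite. Also $\rho_t([-R,R])\le2M$. Let $S=\int_{|x|\le R}[x]^{-1}d\rho_t$. For any fixed $r$, the Cauchy--Schwarz inequality bounds the part of $S$ coming from $|x|>r$ by $(2M\int_{|x|>r}[x]^{-2}d\rho_t)^{1/2}$. So $S=o(\sqrt M)$. The integral representation of $\phi_t$ gives $|g|\le C(1+S+R\eps_R)$, and so $|g|=o(\sqrt M)$ as well.

Since $h$ has mean zero, we may replace $\omega^2L_u\Res_\omega$ by
\[
E(x)=\omega^2\bigl(\Theta_u(\omega-x,g-q,g-\bar q)-\Theta_u(\omega,g,g)\bigr).
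\]
The function $\Theta_u$ is homogeneous of degree $-1$ and analytic near $(1,0,0)$. So for a small fixed $c>0$, large $R$ and $|x|\le cR$, the quotient $E/\omega$ is a convergent power series in $x/\omega$, $g/\omega$, $q/\omega$, $\bar q/\omega$. This series vanishes when $x=q=\bar q=0$, and also when $g=q=\bar q=0$. Hence each of its monomials is divisible by $q$, by $\bar q$, or by $gx$. Using $|q|\le C[x]$, we get
\begin{multline*}
E=J_t+\frac{2xJ_t-\theta(q^2+|q|^2+\bar q^2)}{\omega}+\frac g\omega\,(3\theta J_t-4x)\\
+O\Bigl(\frac{|q|[x]^2+|g|[x]^2+|g|^2[x]}{R^2}\Bigr).
\end{multline*}
The second term is purely imaginary, and $\Re(g/\omega)=-\eps_R$. The integral of the error term against $|h|\rho_t$ over $|x|\le cR$ is at most
\[
\frac{C}{R^2}\Bigl(\int_{|x|\le R}\frac{|q|}{[x]}\,d\rho_t+|g|S+|g|^2\Bigr)=\frac{o(M)}{R^2}=o(\eps_R),
\]
since $|q|/[x]\to0$ at infinity.

It remains to consider $|x|>cR$. There $E=o(R)$ uniformly, and the integral of $|h|\rho_t$ is $O(\eps_R/R)$. The integrals of $|J_th|\rho_t$ and $|xh|\rho_t$ over this region are $o(\eps_R)$ and $O(\eps_R)$. So its contribution to each side of the formula is $o(\eps_R)$.
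\end{proof}

Let $\mc{T}$ be the space of finite sums $f=\sum c_j\Res_{\omega_j}$, with $\omega_j\notin\R$, such that
\begin{equation}
\label{Constraints}
\sum c_j=\sum c_j\omega_j=\sum c_j\phi_t(\omega_j)=0.
\end{equation}
Every such $f$ is $O([x]^{-3})$ and has $\int f\,d\rho_t=0$. The next lemma is the only place in this section where commutation is used directly.

\begin{Lemma}
\label{Lem:Harmonic}
For $f\in\mc{T}$ we have $\ip{J_t}{f}_t=\ip{J_t}{B_sf}_t$.
\end{Lemma}

\begin{proof}
The space $\mc{T}$ is closed under conjugation, so we may take $f$ real. Let $h_u=L_uf$ for $u=0,s$. For large $|x|$, apply Lemma~\ref{Lem:Explicit} to each $\Res_{\omega_j}$, and expand $\Theta_u$ about the point $(-x,-\phi_t(x),-\overline{\phi_t(x)})$. The terms of order zero and one cancel by \eqref{Constraints}. By homogeneity, $h_u=O([x]^{-3})$.

Next, let $\omega=iR\to\infty$ in the identity $\ip{L_u\Res_\omega}{f}_t=\ip{\Res_\omega}{h_u}_t$. Multiplying it by $\omega$ and using the last assertion of Lemma~\ref{Lem:Expansion}, we find that $\int h_u\,d\rho_t=0$. Multiplying it by $\omega^2$, we then find that $\ip{J_t}{f}_t=\ip{x}{h_u}_t$. In particular $\ip{x}{h_0}_t=\ip{x}{h_s}_t$.

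Since $L_0$ and $L_s$ commute,
\[
\ip{\omega^2L_0\Res_\omega}{h_s}_t=\ip{\omega^2L_s\Res_\omega}{h_0}_t .
\]
Apply Lemma~\ref{Lem:Expansion} to both sides. The constant terms give $\ip{J_t}{h_s}_t=\ip{J_t}{h_0}_t$. The terms of order $\eps_R$ give $3t\ip{J_t}{h_s}_t=3(t-s)\ip{J_t}{h_0}_t$. As $s>0$, it follows that $\ip{J_t}{h_s}_t=0$.
\end{proof}

We now extend $T$ and $T^\ast$ to functions of at most linear growth, modulo constants. Fix $x_\ast\in U_s$ and $y_\ast\in U_t$, and use the kernels $p(x,y)-p(x_\ast,y)$ and $p(x,y)-p(x,y_\ast)$ respectively. These are $O(|y|^{-3})$ and $O(|x|^{-3})$ in the variable of integration, so the integrals converge absolutely. Splitting the integral at $|y|=C[x]$ shows more precisely that
\begin{equation}
\label{Absolute}
\int[y]\,|p(x,y)-p(x_\ast,y)|\,\rho_t(dy)\le C'[x].
\end{equation}
We write $\equiv$ for equality up to an additive constant, on $U_s$ or on $U_t$. Finally, let
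\[
m(x)=2\Re\int\Bigl(\frac1{x-\xi(y)}-\frac1{x_\ast-\xi(y)}\Bigr)\rho_t(dy),\qquad x\in\R.
\]
By Lemma~\ref{Lem:Kernel} and the Cauchy--Schwarz inequality, this integral converges absolutely and $m$ is Lipschitz.

\begin{Lemma}
\label{Lem:Identities}
We have
\[
Ty\equiv x,\qquad T^\ast x\equiv y-\tau J_t,\qquad T^\ast J_s\equiv J_t,\qquad TJ_t\equiv m\equiv J_s .
\]
\end{Lemma}

\begin{proof}
For $x\in U_s$, let $N(\zeta)=(\xi(\zeta)-x)^{-1}-(\xi(\zeta)-x_\ast)^{-1}$. Then $\zeta^2N(\zeta)\to x-x_\ast$ at infinity, and the jump of $N$ is $(p(x,y)-p(x_\ast,y))\rho_t(y)$. Formula \eqref{Jump} for $\zeta N$ gives $Ty\equiv x$. The jump of $\phi_tN$ is
\[
\bigl(\tfrac12J_t(y)(p(x,y)-p(x_\ast,y))+\Re N(y)\bigr)\rho_t(y),
\]
and \eqref{Jump} gives $TJ_t\equiv m$.

For $y\in U_t$, the difference $p(x,y)-p(x,y_\ast)$ is a rational function of $x$. Multiply it by $\Psi=\zeta\phi_s$ or by $\Psi=\phi_s^2$, whose jumps are $x\rho_s$ and $J_s\rho_s$, and apply \eqref{Jump}. Up to a constant, the result is
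\[
-\tau\,\frac{\Im\Psi(\xi(y))}{\Im\xi(y)}=\frac{\Im\Psi(\xi(y))}{\Im\phi_t(y)} .
\]
This equals $y-\tau J_t(y)$ in the first case and $J_t(y)$ in the second.

It remains to show that $m\equiv J_s$. Let $f=\sum c_j\Res_{\omega_j}\in\mc{T}$. Then $Tf=\sum c_j\Res_{a_j}$ with $a_j=\xi(\omega_j)$, and \eqref{Constraints} is equivalent to
\[
\sum c_j=\sum c_ja_j=\sum c_j\phi_s(a_j)=0.
\]
By \eqref{Jump}, $\ip{J_t}{f}_t=\sum c_j\phi_t(\omega_j)^2=\ip{J_s}{Tf}_s$. Since $Tf$ is $O([x]^{-3})$ and has mean zero, \eqref{Absolute} and Fubini's theorem give $\ip{J_t}{B_sf}_t=\ip{m}{Tf}_s$. So Lemma~\ref{Lem:Harmonic} says that $\ip{m-J_s}{Tf}_s=0$. Equivalently, $\sum c_jV(a_j)=0$, where
\[
V(a)=(1+a^2)\int\frac{m(x)-J_s(x)}{(a-x)(1+x^2)}\,\rho_s(dx).
\]
Hence $V$ is a linear combination of $1$, $a$ and $\phi_s(a)$ on $\xi(\C\setminus\R)$, and so on all of $\C\setminus\R$. By Stieltjes inversion, $(m-J_s)\rho_s$ is a multiple of $\rho_s$.
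\end{proof}

\subsection{Support and monotonicity}

\begin{Lemma}
\label{Lem:Support}
The support of $\rho_s$ is $\R$ or a half-line.
\end{Lemma}

\begin{proof}
The support is unbounded, since $\rho_s$ is infinite. Suppose that its complement has a bounded component $(b,b')$. We claim that for $x\in(b,b')$,
\[
\int\frac{\rho_t(dy)}{|x-\xi(y)|^2}\le-\phi_s'(x).
\]
If $-\tau\phi_s'(x)\ge1$, this follows from Lemma~\ref{Lem:Kernel}. Otherwise $z+\tau\phi_s(z)$ has positive derivative at $x$, and $\xi$ is its local inverse there. The probability measure in the proof of Lemma~\ref{Lem:Kernel} then has an atom of mass $1+\tau\phi_s'(x)$. So its absolutely continuous part has mass at most $-\tau\phi_s'(x)$, which is the claim.

Since $\xi(y)\notin\R$ for $y\in U_t$, we have $\Re(x-\xi(y))^{-2}<|x-\xi(y)|^{-2}$. Therefore
\[
m(b')-m(b)=-2\int_b^{b'}\Re\int\frac{\rho_t(dy)}{(x-\xi(y))^2}\,dx>2\int_b^{b'}\phi_s'(x)\,dx=J_s(b')-J_s(b).
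\]
But by Lemma~\ref{Lem:Identities} and continuity, $m-J_s$ is constant on $\supp\rho_s$. This is a contradiction.
\end{proof}

Denote $Y(z)=|\Im\phi_s(z)|$. This is a continuous function on $\C$. On $\C_+$ it is the Poisson integral of its boundary values $Y(x)=\pi\rho_s(x)$.

\begin{Lemma}
\label{Lem:Monotone}
The function $J_s$ is non-increasing on $\R$, and $\Re\phi_s'\le0$ on $\C_+$. Consequently $Y$ is non-decreasing along vertical rays in $\C_+$, and is subharmonic on $\C$.
\end{Lemma}

\begin{proof}
We first show that $T$ and $T^\ast$ preserve non-decreasing functions. Let $x<x'$ be in $U_s$. The difference $p(x',y)-p(x,y)$ has the sign of $2\Re\xi(y)-x-x'$, which is increasing in $y$. Also, this difference has $\rho_t$-integral zero. Given a non-decreasing $h$, we may subtract a constant from it so that it changes sign at the same point, and then $Th(x')\ge Th(x)$ is clear. For $T^\ast$ the argument is the same, since for $y<y'$ the function $|\xi(y)-x|^2-|\xi(y')-x|^2$ is affine and increasing in $x$.

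By Lemma~\ref{Lem:Identities}, $TT^\ast(x-rJ_s)\equiv x-(r+\tau)J_s$ for every real $r$. By induction, $x-n\tau J_s$ is non-decreasing on $U_s$ for all $n\ge0$. Dividing by $n$, we see that $J_s$ is non-increasing on $U_s$, and so on $\supp\rho_s$. Off the support, $J_s'=2\phi_s'<0$. Thus $J_s$ is non-increasing on $\R$.

For $r>0$, the harmonic function $\Re(\phi_s(z+r)-\phi_s(z))$ is $o(|z|)$ on $\C_+$ and non-positive on $\R$. By the Phragm\'en--Lindel\"of principle it is non-positive on $\C_+$. Hence $\Re\phi_s'\le0$, and by the Cauchy--Riemann equations the vertical derivative of $Y$ is non-negative. For $\eps>0$, the function $Y(\Re z+i|\Im z|+i\eps)$ is then harmonic off $\R$, with a non-negative jump of the vertical derivative across $\R$. So it is subharmonic, and we let $\eps\to0$.
\end{proof}

\subsection{Growth of the density}

For $z\in\C_+$ and $x\in\R$, let
\[
\eta(z)=\Bigl(Y(z)-\frac{\Im z}\tau\Bigr)_+,\qquad P_z(x)=\frac{\Im z}{|z-x|^2},
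\]
and let $dA$ be area measure on $\C_+$. Put
\begin{gather*}
Y^\ast(R)=\max_{-R\le x\le R}Y(x),\qquad A_R=\{z\in\C_+:R\le|z|\le2R\},\\
N_R=\{x\in\R:R/2\le|x|\le4R\},\qquad\nu_j=4^{-j}\rho_s(N_{2^j}).
\end{gather*}
Then $Y^\ast(R)=o(R)$ and $\sum_{j\ge0}\nu_j<\infty$.

For $R$ larger than some $R_1$ and $z\in A_R$, the part of $\rho_s$ outside $N_R$ contributes at most $\Im z/(2\tau)$ to $Y(z)$. The remaining part contributes a Poisson integral, which is bounded by $Y^\ast(4R)$ and has integral $\pi\rho_s(N_R)$ over each horizontal line. Therefore
\begin{equation}
\label{Thin}
\Im z\le2\tau Y^\ast(4R)\quad\text{if }z\in A_R\text{ and }\eta(z)>0,
\end{equation}
and
\begin{equation}
\label{Annulus}
\int_{A_R}(\Im z)^l\,\eta\,dA\le C\,Y^\ast(4R)^{l+1}\rho_s(N_R),\qquad l=0,1.
\end{equation}
In particular $\int\eta\,(1+|z|)^{-3}dA<\infty$.

\begin{Lemma}
\label{Lem:Balayage}
Let $x_1<x_2<x_3$ lie in $\supp\rho_s$, and let $\lambda_j$ be real numbers with $\sum\lambda_j=\sum\lambda_jx_j=0$. Then
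\[
\int\eta(z)\sum_j\lambda_jP_z(x_j)\,dA(z)=0.
\]
\end{Lemma}

\begin{proof}
Let $\psi(z)=\Im(z+\tau\phi_s(z))$, so that $\tau\eta=\psi_+-\psi$ and $\{\psi>0\}=\xi(\C_+)$. Let $f$ be smooth and compactly supported on $\overline{\C_+}$, and put $g=(\Im z)f$. Green's formula gives
\[
\int\psi\,\Delta g\,dA=\pi\tau\int f\,d\rho_s,\qquad
\int\psi_+\Delta g\,dA=\int g(\xi(y))\,dy=\pi\tau\int f\circ\xi\,d\rho_t .
\]
For the first identity, integrate over $\{\Im z>\eps\}$. The extra boundary term vanishes in the limit, since $\eps\nabla\psi(x+i\eps)\to0$ locally uniformly by the continuity of $\psi$ up to $\R$. For the second, use $(\psi-\eps)_+$ and substitute $z=\xi(\zeta)$, which turns $\psi$ into $\Im\zeta$.

Now let $f$ be holomorphic near $\overline{\C_+}$, with $f=O(|z|^{-2})$ and $f'=O(|z|^{-3})$. Then $\Delta g=2if'$. Cutting $f$ off smoothly on $A_R$ produces an error $O(R^{-3}\int_{A_R}\eta\,dA)$, which tends to $0$. Subtracting the two identities, we obtain
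\begin{equation}
\label{Green}
2i\int\eta f'\,dA=\pi\Bigl(\int f\circ\xi\,d\rho_t-\int f\,d\rho_s\Bigr).
\end{equation}
Apply this to
\[
f(z)=\sum_j\lambda_j\log(z+i\eps-x_j)=\int\frac{\chi(x)\,dx}{z+i\eps-x},
\]
where $\chi$ is a real step function supported on $[x_1,x_3]$, with $\int\chi\,dx=0$. Take real parts and let $\eps\to0$. By dominated convergence, the left side of \eqref{Green} tends to twice the integral in the statement. The right side tends to $-\frac\pi2\int\chi\,(m-J_s)\,dx$. This is zero, because $m-J_s$ is constant on $[x_1,x_3]$ by Lemmas~\ref{Lem:Identities} and~\ref{Lem:Support}.
\end{proof}

\begin{Lemma}
\label{Lem:Growth}
Let $\ell=0$ if $\supp\rho_s=\R$, and $\ell=1$ if $\supp\rho_s$ is a half-line. Then $Y(x)^2\le C[x]^\ell$ on $\R$.
\end{Lemma}

\begin{proof}
Let $x\in\supp\rho_s$, with $|x|$ large. By Harnack's inequality and Lemma~\ref{Lem:Monotone}, there is an absolute constant $c_0>0$ such that
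\[
Y(x+re^{i\vartheta})\ge c_0Y(x+ir)\ge c_0Y(x),\qquad\pi/4\le\vartheta\le3\pi/4.
\]
So $\eta\ge c_0Y(x)/2$ on the part of this sector where $r\le c_0\tau Y(x)/2$. That part lies in $\{|z|\le4|x|\}$, and $P_z(x)\,dA=\sin\vartheta\,dr\,d\vartheta$. Hence
\begin{equation}
\label{Near}
Y(x)^2\le C\int_{|z|\le4|x|}\eta\,P_z(x)\,dA .
\end{equation}
If $|z|>4|x|$ and $\eta(z)>0$, then $\Im z\le|z|/4$ by \eqref{Thin}. This implies that $P_z$ is convex on $[-|x|,|x|]$.

Suppose that $\ell=0$. Apply Lemma~\ref{Lem:Balayage} to $P_z(x)+P_z(-x)-2P_z(0)$. By convexity, the region $|z|>4|x|$ makes a non-negative contribution. So \eqref{Near} remains true with $P_z(x)$ replaced by $2P_z(0)=2\Im z/|z|^2$.

Suppose that $\ell=1$. Fix two points of the support, and let $Q_z$ be the affine function that agrees with $P_z$ at these points. Apply Lemma~\ref{Lem:Balayage} to $P_z(x)-Q_z(x)$. Again the region $|z|>4|x|$ makes a non-negative contribution, so \eqref{Near} remains true with $P_z(x)$ replaced by $|Q_z(x)|$. For $|z|$ large and at most $4|x|$, we have $|Q_z(x)|\le C|x|\Im z/|z|^3$.

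In both cases, for every sufficiently large integer $j_0$,
\[
Y(x)^2\le C_0|x|^\ell+C\int_{2^{j_0}\le|z|\le4|x|}\Bigl(\frac{|x|}{|z|}\Bigr)^\ell\,\frac{\Im z}{|z|^2}\,\eta\,dA,
\]
where $C_0$ depends on $j_0$ but $C$ does not. Put $W=(Y^\ast)^2$. Using \eqref{Annulus} and enlarging $C_0$, we get for all $R\ge1$
\[
W(R)\le C_0R^\ell+C\sum_{j\ge j_0,\ 2^j\le4R}(2^{-j}R)^\ell\,W(2^{j+2})\,\nu_j .
\]
For $\eps>0$, let $w(R)=R^\ell+\eps R^2$. The number $\Lambda=\sup_{R\ge1}W(R)/w(R)$ is finite, since $Y^\ast(R)=o(R)$. For $2^j\le4R$ we have $(2^{-j}R)^\ell w(2^{j+2})\le256\,w(R)$. Therefore
\[
\Lambda\le C_0+256\,C\Lambda\sum_{j\ge j_0}\nu_j .
\]
Choose $j_0$, independently of $\eps$, so that the last term is at most $\Lambda/2$. Then $\Lambda\le2C_0$, and the lemma follows as $\eps\to0$.
\end{proof}

\subsection{Proof of Proposition~\ref{Prop:Infinite}}

If $\supp\rho_s=\R$, then $Y$ is bounded on $\R$ by Lemma~\ref{Lem:Growth}, and so on $\C$. A bounded subharmonic function on $\C$ is constant. Hence $\phi_s$ is constant on $\C_+$, and $J_s$ is constant.

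Otherwise the support is a half-line. Lemmas~\ref{Lem:Identities}, \ref{Lem:Monotone} and~\ref{Lem:Growth} are unaffected by translating or reflecting $\rho_s$, or by adding a real constant to $\phi_s$. So we may assume that $\supp\rho_s=[0,\infty)$ and $\phi_s(0)=0$. Then $h=-J_s$ is non-negative on $[0,\infty)$, and $h(0)=0$. We must show that $h=0$ there.

We first check that
\begin{equation}
\label{Dini}
\int\frac{h(x)}{(1+x)^2}\,\rho_s(dx)<\infty .
\end{equation}
Since $\rho_s(x)\le C[x]^{1/2}$, we have $0\le\phi_s(-R)\le C\sqrt R$ for $R\ge1$. Formula \eqref{Jump} for $\phi_s(\zeta)^2/(\zeta-\omega)^3$, with $\omega\to-R$, gives
\[
\frac{d^2}{dR^2}\,\phi_s(-R)^2=2\int\frac{h(x)}{(x+R)^3}\,\rho_s(dx)\ge0 .
\]
A convex function which is $O(R)$ has a bounded derivative as $R\to\infty$. So the right side is integrable over $R\ge1$, which is \eqref{Dini}.

From here on, $T$ and $T^\ast$ act on non-negative functions through the kernel $p$ itself. By \eqref{Dini}, $\tilde h=T^\ast h$ is finite on $U_t$, and $\tilde h\equiv-J_t$. Let $a<0$ be so negative that
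\[
\varkappa:=-\phi_s'(a)=\int(x-a)^{-2}\rho_s(dx)\le\frac1{2\tau}.
\]
Then $\omega=a+\tau\phi_s(a)$ lies to the left of $\supp\rho_t$, and $\xi(\omega)=a$. Put $f(y)=(y-\omega)^{-2}$. Differentiating $T\Res_\zeta=\Res_{\xi(\zeta)}$ at $\zeta=\omega$, we get
\[
Tf(x)=\frac1{(1-\tau\varkappa)(x-a)^2}.
\]
Thus $\langle\tilde h,f\rangle_t=\ip{h}{Tf}_s<\infty$. It follows that $T\tilde h$ is finite on $U_s$. By Lemma~\ref{Lem:Identities}, $T\tilde h=h+c$ for some constant $c$.

We claim that $c\le0$. For $y\in U_t$, write $\xi=\xi(y)$ and
\[
\sigma=\int\Res_a\Res_\xi\,d\rho_s=\frac{\phi_s(a)-\phi_s(\xi)}{\xi-a}.
\]
This is an average of $-\phi_s'$ over a segment, so $\Re\sigma\ge0$ by Lemma~\ref{Lem:Monotone}. Also $|\sigma|^2\le\varkappa/\tau$, and $y-\omega=(\xi-a)(1-\tau\sigma)$. Therefore
\begin{align*}
\int\frac{p(x,y)}{(x-a)^2}\,\rho_s(dx)
&=\frac{\tau}{|\xi-a|^2}\int|\Res_a-\Res_\xi|^2\,d\rho_s\\
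&=\frac{|1-\tau\sigma|^2\,(1+\tau\varkappa-2\tau\Re\sigma)}{(y-\omega)^2}\le(1+\tau\varkappa)^2f(y).
\end{align*}
So $T^\ast Tf\le(1+C\varkappa)f$, with $C$ depending only on $\tau$. Pairing this inequality with $\tilde h$ gives
\[
\ip{h+c}{Tf}_s=\langle\tilde h,T^\ast Tf\rangle_t\le(1+C\varkappa)\ip{h}{Tf}_s .
\]
Since $\ip{1}{Tf}_s=\varkappa/(1-\tau\varkappa)$, this means that $c\le C\int h(x)(x-a)^{-2}\rho_s(dx)$. By \eqref{Dini}, the right side tends to $0$ as $a\to-\infty$, which proves the claim.

Thus $0\le T\tilde h\le h$ on $U_s$. Let $x\to0$ within $U_s$. By Fatou's lemma, $\int\tilde h(y)|\xi(y)|^{-2}\rho_t(dy)=0$, so $\tilde h=0$ almost everywhere with respect to $\rho_t$. As $\tilde h=T^\ast h$ and the kernel $p$ is strictly positive, $h=0$ on $\supp\rho_s$. \qed

\end{document}
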